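\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sol}{\mathfrak{o}}
\newcommand{\dd}{\underline{d}}
\newcommand{\nn}{\underline{n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{A short proof of the normality criterion for\\ orthogonal nilpotent symmetric orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trevisiol determined which orthogonal conjugacy classes of symmetric nilpotent matrices have normal closure. We give a short proof of both directions of his criterion. We keep the auxiliary variety of Kraft--Procesi and Ohta, but we replace the $ab$-diagrams and the combinatorics of partitions by an induction on dimension vectors.
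\end{abstract}

\section*{Introduction}

Kostant \cite{Ko} proved that the nilpotent cone of a complex reductive Lie algebra is normal. Kraft and Procesi \cite{KP79} showed that the same holds for the closure of every conjugacy class in $\gl(n)$, by writing it as a quotient of a normal complete intersection $Z$. In \cite{KP82} they treated the orthogonal and symplectic Lie algebras, where normality can fail.

The corresponding question for symmetric spaces goes back to Kostant and Rallis \cite{KR}. For the pair $(\gl(n),\sol(n))$ it concerns the action of $O(n)$ on symmetric matrices. Here Sekiguchi \cite{Se} described the generic singularity of the nilpotent cone, which is not normal for $n\geq2$ (see also \cite{JPS}). Ohta \cite{Oh} carried the variety $Z$ over to this setting and found many other non-normal orbit closures. The complete answer is due to Trevisiol.

\begin{theorem}[Trevisiol \cite{Tr}]\label{thm:main}
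Let $C_\lambda$ be the $O(n)$-conjugacy class of complex symmetric nilpotent $n\times n$ matrices of Jordan type $\lambda=(\lambda_1,\dots,\lambda_h)$, and put $\lambda_{h+1}=0$. The variety $\overline{C_\lambda}$ is normal if and only if
\begin{equation}\label{eq:step}
\lambda_i-\lambda_{i+1}\leq 1\qquad\text{for } i=1,\dots,h.
\end{equation}
\end{theorem}

The difficulty in the \emph{if} part is to prove that $Z$ is smooth in codimension one. In \cite{Tr} this is done by classifying the ortho-symmetric $ab$-diagrams, applying Ohta's dimension formula to the resulting strata of $Z$, estimating that formula through three statistics on pairs of partitions, and examining the remaining cases separately. The \emph{only if} part is deduced there from Ohta's cancellation of rows and columns and from Sekiguchi's theorem.

The purpose of this paper is to prove Theorem~\ref{thm:main} without these tools. We define $Z$ for every dimension vector. At any point which is not visibly smooth, one of the underlying vector spaces can be replaced by a smaller one. The quantity
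\[
2\cdot(\text{dimension})-(\text{dimension of the ambient space})
\]
does not decrease in this process (Lemma~\ref{lem:shrink}), and the required estimate follows by induction. For the \emph{only if} part we write down two tangent vectors. Besides general facts of algebraic geometry, we use only the three classical results listed in Section~\ref{sec:orbits}.

The variety $Z$, its properties in Section~\ref{sec:Z}, and the use of Serre's criterion come from \cite{KP79,KP82,Oh}. Shrinking a quiver representation at one vertex is an idea of Lusztig \cite[\S12]{Lu}, also used by Kashiwara and Saito \cite{KS}. Comparing dimension vectors through the quadratic form of the quiver is familiar from Crawley-Boevey's work \cite{CB}. The curve $\xi^m+\eta^2=0$ of Section~\ref{sec:nor} is the singularity found by Sekiguchi and Ohta, and we realize it by block companion matrices, in the manner of \cite{MV}. Our contribution is the estimate of Section~\ref{sec:dim}. Trevisiol also shows that $Z$ is a complete intersection under a hypothesis weaker than \eqref{eq:step}; we neither use nor reprove that result.

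Section~\ref{sec:orbits} fixes the notation, and Section~\ref{sec:Z} introduces $Z$. The dimension estimate occupies Section~\ref{sec:dim}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nor}.

\section{Symmetric nilpotent orbits}\label{sec:orbits}

Each space $\C^d$ carries the standard symmetric bilinear form. We write $A^*$ for the transpose of a matrix $A$, and $\p(d)$ for the space of symmetric $d\times d$ matrices. A subspace is \emph{isotropic} if the form vanishes identically on it. We set $\dim\emptyset=-\infty$. The following facts are classical.
\begin{enumerate}
\item[(F1)] For each partition $\lambda$ of $n$, the nilpotent elements of $\p(n)$ of Jordan type $\lambda$ form a single non-empty $O(n)$-orbit $C_\lambda$ \cite[Ch.~XI]{Ga}.
\item[(F2)] If $\widehat\lambda$ is the dual partition, then
$\dim C_\lambda=\frac12\big(n^2-\sum_j\widehat\lambda_j^{\,2}\big)=\binom n2-\sum_i(i-1)\lambda_i$
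(see \cite[Remark~8]{Oh}).
\item[(F3)] The polynomials in a $d\times d'$ matrix $A$ which are invariant under left multiplication by $O(d)$ are generated by the entries of $A^*A$ \cite[Ch.~II]{We}.
\end{enumerate}

Let $t=\lambda_1$. For $0\leq i\leq t$ put $n_i=\sum_{j>i}\widehat\lambda_j$, so that $n_0=n$ and $n_t=0$. An element $x\in\p(n)$ lies in $C_\lambda$ exactly when $\rk x^i=n_i$ for all these $i$. Condition \eqref{eq:step} says that each of $1,\dots,t$ is a part of $\lambda$. The multiplicity of the part $j$ is $\widehat\lambda_j-\widehat\lambda_{j+1}$, so \eqref{eq:step} gives
\begin{equation}\label{eq:convex}
w_j:=n_{j-1}-2n_j+n_{j+1}\geq1\qquad\text{for } j=1,\dots,t-1.
\end{equation}

Our dimension counts rest on one observation.

\begin{lemma}\label{lem:gram}
The map $\Mat_{p\times u}\to\p(p)$, $A\mapsto AA^*$, is a submersion at every matrix of rank $p$. Consequently:
\begin{enumerate}
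\item[(a)] the matrices of rank $p$ with prescribed $AA^*$, if there are any, form a variety of dimension $pu-\binom{p+1}2$;
\item[(b)] the isotropic $s$-dimensional subspaces of $\C^k$, if there are any, form a variety of dimension $s(k-s)-\binom{s+1}2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R$ with $AR=1$. For $Q\in\p(p)$, the differential $X\mapsto XA^*+AX^*$ sends $\frac12QR^*$ to $Q$. This proves the first assertion and (a). For (b), apply (a) to the $s\times k$ matrices with $AA^*=0$ and divide by the free action of $GL(s)$.
\end{proof}

\section{The variety \texorpdfstring{$Z$}{Z}}\label{sec:Z}

A \emph{dimension vector} is a sequence $\dd=(d_0,\dots,d_t)$ of non-negative integers with $d_0=n$ and $d_t=0$. We put
\[
M(\dd)=\prod_{i=1}^t\Mat_{d_i\times d_{i-1}},\qquad N(\dd)=\prod_{i=1}^{t-1}\p(d_i),
\]
and we let $Z(\dd)$ be the scheme-theoretic zero fibre of
\[
\Phi:M(\dd)\to N(\dd),\qquad (A_1,\dots,A_t)\mapsto\big(A_iA_i^*-A_{i+1}^*A_{i+1}\big)_{1\leq i\leq t-1}.
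\]
Let $Z^0(\dd)\subseteq Z(\dd)$ be the open subset on which every $A_i$ is surjective. For the vector $\nn=(n_0,\dots,n_t)$ attached to $\lambda$ we simply write $M$, $N$, $Z$, $Z^0$.

For $1\leq j\leq t-1$ we collect the two maps leaving $\C^{d_j}$ in one matrix
\[
B_j=\begin{pmatrix}A_j^*\\ \sqrt{-1}\,A_{j+1}\end{pmatrix}:\ \C^{d_j}\longrightarrow\C^{d_{j-1}}\oplus\C^{d_{j+1}}.
\]
The $j$-th equation of $Z(\dd)$ then reads $B_j^*B_j=0$.

\begin{lemma}\label{lem:open}
The scheme $Z^0(\dd)$ is empty or smooth of pure dimension $\dim M(\dd)-\dim N(\dd)$. At every other point of $Z(\dd)$, some $B_j$ has rank less than $d_j$.
\end{lemma}
\begin{proof}
The $i$-th component of $\Phi$ involves only $A_i$ and $A_{i+1}$. Hence the differential of $\Phi$ with respect to $A_1,\dots,A_{t-1}$ is block triangular. On $Z^0(\dd)$ its diagonal blocks are surjective by Lemma~\ref{lem:gram}, which gives the first assertion.

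At any other point, let $j$ be the largest index for which $A_j$ is not surjective; we have $j<t$ because $d_t=0$. Pick $v\neq0$ with $A_j^*v=0$. Then $A_{j+1}^*A_{j+1}v=A_jA_j^*v=0$, and $A_{j+1}^*$ is injective. So $A_{j+1}v=0$, and $B_jv=0$.
\end{proof}

The group $\prod_{i=0}^tO(n_i)$ acts on $Z$ by $A_i\mapsto g_iA_ig_{i-1}^{-1}$. Let $H=\prod_{i=1}^tO(n_i)$. The map
\[
\Theta:Z\to\p(n),\qquad (A_1,\dots,A_t)\mapsto A_1^*A_1
\]
is $H$-invariant and $O(n)$-equivariant.

\begin{proposition}\label{prop:quot}
The algebra $\C[Z]^H$ is generated by the entries of $\Theta$. If $Z^0$ is not empty, then $\Theta(Z^0)=C_\lambda$.
\end{proposition}
\begin{proof}
Let $R_i\subseteq\C[Z]$ be the subalgebra generated by the entries of $A_1,\dots,A_i$. By (F3) and the reductivity of $O(n_i)$, the invariants of $O(n_i)$ in $R_i$ are generated by the entries of $A_1,\dots,A_{i-1}$ and of $A_i^*A_i$. For $i\geq2$ they lie in $R_{i-1}$, since $A_i^*A_i=A_{i-1}A_{i-1}^*$. Descending from $R_t=\C[Z]$, we find that an $H$-invariant lies in $R_1$, and so is a polynomial in the entries of $A_1^*A_1$.

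The equations of $Z$ give $(A_1^*A_1)^i=(A_i\cdots A_1)^*(A_i\cdots A_1)$. On $Z^0$ the product $A_i\cdots A_1$ is surjective and its transpose is injective, so $(A_1^*A_1)^i$ has rank $n_i$. Thus $\Theta(Z^0)$ is an $O(n)$-stable subset of the orbit $C_\lambda$.
\end{proof}

\section{Inequalities on the dimensions}\label{sec:dim}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:codim}
If $\lambda$ satisfies \eqref{eq:step}, then $\dim(Z\setminus Z^0)\leq\dim M-\dim N-2$.
\end{proposition}

\begin{example}
For $\lambda=(n-k,1^k)$ with $n-k=2$, the variety $Z$ is the quadric $a_1^2+\dots+a_n^2=0$ and $Z\setminus Z^0$ is its vertex. The vertex has codimension $2$ for $\lambda=(2,1)$, but only $1$ for $\lambda=(2)$.
\end{example}

For a locally closed subset $S\subseteq M(\dd)$ we define
\[
\delta(S)=2\dim S-\dim M(\dd).
\]
By Lemma~\ref{lem:open},
\begin{equation}\label{eq:f}
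\delta(Z^0(\dd))\ \leq\ f(\dd):=\dim M(\dd)-2\dim N(\dd)=\sum_{i=1}^td_{i-1}d_i-\sum_{i=1}^{t-1}d_i(d_i+1).
\end{equation}
We write $\dd<\nn$ if $d_i\leq n_i$ for all $i$ and $\dd\neq\nn$. The proposition will follow from two lemmas, the first for $Z^0(\dd)$ and the second for its complement.

\begin{lemma}\label{lem:f}
If $\lambda$ satisfies \eqref{eq:step} and $\dd<\nn$, then $f(\dd)\leq f(\nn)-1$.
\end{lemma}
\begin{proof}
Put $\gamma_i=n_i-d_i\geq0$, so that $\gamma_0=\gamma_t=0$. Expanding \eqref{eq:f}, we obtain
\[
f(\nn)-f(\dd)=\frac12\sum_{i=1}^t(\gamma_i-\gamma_{i-1})^2+\sum_{i=1}^{t-1}\gamma_i(w_i-1).
\]
The first sum is positive because $\gamma\neq0$ and $\gamma_0=0$. The second is non-negative by \eqref{eq:convex}. The left hand side is an integer, so it is at least $1$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\dd$ be any dimension vector, let $1\leq j\leq t-1$, and put $u=d_j$, $e=d_{j-1}+d_{j+1}$. Suppose that the set
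\[
S=\{\,\rk B_j=p,\ \ \rk B_jB_j^*=r\,\}\subseteq Z(\dd)
\]
is not empty, and let $\dd'$ be obtained from $\dd$ by replacing $d_j$ with $r$. Then
\[
\delta(S)\leq\delta(Z(\dd'))-\varepsilon,\qquad\text{where}\quad\varepsilon=(e-2p)(u+r-2p)+2(p-r).
\]
We always have $\varepsilon\geq0$. If $p<u$ and $e>2u$, then $\varepsilon\geq2$.
\end{lemma}
\begin{proof}
Consider the map
\[
\psi:(A_1,\dots,A_t)\longmapsto\big((A_i)_{i\neq j,j+1},\ B_jB_j^*\big).
\]
It is defined both on $Z(\dd)$ and on $Z(\dd')$, with the same target. Fix a point of $\psi(S)$, and let $T\in\p(e)$ be its last component. The equations other than the $j$-th involve $A_j$ and $A_{j+1}$ only through $A_j^*A_j$ and $A_{j+1}A_{j+1}^*$, which are, up to sign, the diagonal blocks of $B_jB_j^*$. So the fibre over our point, in either variety, is the set of matrices $B$ of the appropriate size with
\[
B^*B=0,\qquad BB^*=T.
\]
In particular $T^2=0$. We now compare the two fibres.

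\emph{The fibre in $Z(\dd')$.} Since $T$ is symmetric of rank $r$, we can write $T=B'B'^*$ with $B'$ of size $e\times r$ and rank $r$. From $T^2=0$ we get $B'^*B'=0$. The fibre contains the distinct matrices $B'g$ for $g\in O(r)$, so it has dimension at least $\binom r2$. Therefore
\begin{equation}\label{eq:down}
\dim\psi(S)\leq\dim Z(\dd')-\binom r2.
\end{equation}

\emph{The fibre in $S$.} Put $s=p-r$. The image $I$ of $B$ is an isotropic $p$-dimensional subspace of $\C^e$ containing $\im T$. It corresponds to an isotropic $s$-dimensional subspace of $(\im T)^\perp/\im T\cong\C^{e-2r}$. Given $I$, let $E$ be a matrix whose columns are a basis of $I$. Then $B=EA$ with $A$ of size $p\times u$ and rank $p$, and the equation $EAA^*E^*=T$ prescribes $AA^*$. By Lemma~\ref{lem:gram},
\begin{equation}\label{eq:up}
\dim S\leq\dim\psi(S)+D,\qquad D=s(e-2r-s)-\binom{s+1}2+pu-\binom{p+1}2.
\end{equation}

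Put $k=e-2r$ and $\ell=u-r$. Then $D-\binom r2=r\ell+s(k+\ell-2s-1)$, while $\dim M(\dd)-\dim M(\dd')=\ell e=\ell k+2r\ell$. So \eqref{eq:down} and \eqref{eq:up} give
\[
\delta(Z(\dd'))-\delta(S)\ \geq\ \ell k-2s(k+\ell-2s-1)=(k-2s)(\ell-2s)+2s=\varepsilon.
\]

Finally, $e\geq2p$ because $I$ is isotropic, $r\geq2p-u$ by Sylvester's rank inequality for $BB^*$, and clearly $p\geq r$. Hence $\varepsilon\geq0$, and $\varepsilon\geq2$ whenever $p>r$. If $p=r<u$ and $e>2u$, then $\varepsilon=(e-2p)(u-p)\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
By Lemma~\ref{lem:open}, the set $Z(\dd)\setminus Z^0(\dd)$ is covered by finitely many sets $S$ as in Lemma~\ref{lem:shrink}, with $p<u$. For each of them $r<u$, so $\dd'<\dd$. Induction on $\sum_id_i$ now shows that
\[
\delta(Z(\dd))\leq f(\nn)-1\qquad\text{for all }\dd<\nn.
\]
Indeed, the bound holds for $Z^0(\dd)$ by \eqref{eq:f} and Lemma~\ref{lem:f}, and for each $S$ because $\delta(S)\leq\delta(Z(\dd'))$.

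Now take $\dd=\nn$. Here $e>2u$ by \eqref{eq:convex}, so each of the sets $S$ covering $Z\setminus Z^0$ satisfies
\[
\delta(S)\leq\delta(Z(\dd'))-2\leq f(\nn)-3.
\]
This means $2\dim S\leq2(\dim M-\dim N)-3$, and $\dim S$ is an integer.
\end{proof}

\section{Normality conditions}\label{sec:nor}

We treat the two directions of Theorem~\ref{thm:main} in turn, beginning with necessity. This part is independent of Sections~\ref{sec:Z} and~\ref{sec:dim}.

\begin{theorem}[necessity of \eqref{eq:step}]
If $m=\lambda_i-\lambda_{i+1}\geq2$ for some $i$, then $\overline{C_\lambda}$ is not normal.
\end{theorem}
\begin{proof}
Put $a=\lambda_i-1$ and $b=\lambda_{i+1}+1$, so that $a\geq b\geq1$. Let $\mu$ be obtained from $\lambda$ by replacing $\lambda_i,\lambda_{i+1}$ with $a,b$. By (F2), $\dim C_\mu=\dim C_\lambda-1$. We shall find a point $x\in C_\mu\cap\overline{C_\lambda}$ at which $\overline{C_\lambda}$ has two tangent vectors independent modulo $T_xC_\mu$. Then $\overline{C_\lambda}$ is singular along the orbit $C_\mu$ of codimension one, so it is not normal.

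For $(\xi,\eta)\in\C^2$ consider the symmetric matrix over $\C[z]$
\[
P=z^{b-1}\begin{pmatrix}\frac{z^m-\xi^m}{z-\xi}&\eta\\ \eta&z-\xi\end{pmatrix},\qquad\det P=z^{2b-2}(z^m-\xi^m-\eta^2).
\]
The module $\C[z]^2/P\,\C[z]^2$ has the basis $v_k=(z^k,0)$ for $0\leq k<a$ and $v'_k=(0,z^k)$ for $0\leq k<b$. Let $Y=Y(\xi,\eta)$ be the matrix of multiplication by $z$. It raises the index of each basis vector by one, except that
\begin{equation}\label{eq:Y}
Yv_{a-1}=-\sum_{k=1}^{m-1}\xi^kv_{a-k}-\eta v'_{b-1},\qquad Yv'_{b-1}=\xi v'_{b-1}-\eta v_{b-1}.
\end{equation}
At the origin $Y$ is nilpotent of type $(a,b)$. At the other points of the curve $\Gamma=\{\xi^m+\eta^2=0\}$ we have $\eta\neq0$. There the invariant factors of $P$ are $z^{b-1}$ and $z^{b-1+m}$, so $Y$ is nilpotent of type $(\lambda_i,\lambda_{i+1})$.

Define $\langle v,v'\rangle$ as the coefficient of $z^{-1}$ in the expansion of $v^*P^{-1}v'$ at infinity. This is a symmetric bilinear form on the module, for which $Y$ is self-adjoint. It depends polynomially on $(\xi,\eta)$. It is non-degenerate at the origin, where $P=\operatorname{diag}(z^a,z^b)$. Add to $Y$, as an orthogonal summand, a fixed symmetric nilpotent matrix whose Jordan blocks are the other parts of $\lambda$, and call the result $Y$ again. Applying the Gram--Schmidt process to a basis which is orthonormal at the origin, we get an invertible matrix $G(\xi,\eta)$, holomorphic near the origin, such that $y=G^{-1}YG$ lies in $\p(n)$. The germ $y$ sends $\Gamma\setminus\{0\}$ into $C_\lambda$, and so $x=y(0)\in C_\mu\cap\overline{C_\lambda}$.

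Let $\partial=\alpha\partial_\xi+\beta\partial_\eta$ be a derivative at the origin. If a polynomial $F$ vanishes on $\overline{C_\lambda}$, then $F\circ y$ is divisible by the square-free germ $\xi^m+\eta^2$. As $m\geq2$, this gives $\partial(F\circ y)=0$. Hence $\partial y\in T_x\overline{C_\lambda}$ for all $\alpha,\beta$.

Suppose that $\partial y\in T_xC_\mu=[\sol(n),x]$. Differentiating $Y=GyG^{-1}$, we find $\partial Y\in[\gl(n),Y(0)]$. Thus $\tr(\varphi\,\partial Y)=0$ for every $\varphi$ commuting with $Y(0)$. Two such maps are $\varphi_1:v'_k\mapsto v'_k$ and $\varphi_2:v_k\mapsto v'_k$ for $k<b$, both extended by zero on the other basis vectors. By \eqref{eq:Y}, the two traces are $\alpha$ and $-\beta$. So $\partial=0$, and $\partial_\xi y$, $\partial_\eta y$ are the required tangent vectors.
\end{proof}

\begin{theorem}[sufficiency of \eqref{eq:step}]
If $\lambda$ satisfies \eqref{eq:step}, then $Z$ is an irreducible normal complete intersection, and $\overline{C_\lambda}$ is irreducible and normal.
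\end{theorem}
\begin{proof}
The scheme $Z$ contains $0$ and is defined by $\dim N$ equations in $M$, so its components have dimension at least $\dim M-\dim N$. By Proposition~\ref{prop:codim} each of them meets $Z^0$, and by Lemma~\ref{lem:open} it has exactly this dimension. Thus $Z$ is a complete intersection, hence Cohen--Macaulay. By the same two results it is smooth outside a closed subset of codimension at least two. Serre's criterion shows that $Z$ is normal, and in particular reduced. Being a cone, $Z$ is connected, and therefore irreducible.

It follows that $\C[Z]$ is an integrally closed domain, and then so is $\C[Z]^H$. By Proposition~\ref{prop:quot}, the latter is the coordinate ring of $\overline{\Theta(Z)}=\overline{\Theta(Z^0)}=\overline{C_\lambda}$.
\end{proof}

\end{document}
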